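\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,tikz-cd}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_{m}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\MS}{\mathrm{MS}}
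\newcommand{\SH}{\mathrm{SH}}
\newcommand{\QProj}{\mathsf{QProj}}
\newcommand{\Sm}{\mathsf{Sm}}
\newcommand{\PrL}{\mathsf{Pr}}
\newcommand{\Prst}{\mathsf{Pr}_{\mathrm{st}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Bl}{\mathrm{Bl}}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\PShv}{PShv}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\fib}{fib}

\title{$2$-motives without homotopy invariance and henselian ring stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aoki proved that the $2$-category of kernels of $\bA^1$-invariant motivic homotopy theory classifies certain ring stacks. His axioms exclude many of the theories for which ring stacks were introduced, starting with de~Rham cohomology in characteristic~$p$.

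We prove the corresponding theorem without homotopy invariance: The presentable $2$-category of kernels of the motivic spectra of Annala--Hoyois--Iwasa is freely generated by a smooth henselian ring stack whose maximal ideal is affine and whose projective line has invertible reduced homology. We also prove that motivic spectra with vanishing $\bA^1$-localization satisfy the categorical K\"unneth formula. Hence the modules over any commutative motivic ring spectrum of this kind come from a ring stack in linear categories.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout, categories are $\infty$-categories and $2$-categories are $(\infty,2)$-categories. Rings are animated and schemes are derived.

We determine which ring stacks are realizations of motives when the affine line is not assumed contractible. Section~\ref{ss:ideas} gives the background, Section~\ref{ss:results} the theorems, and Section~\ref{ss:app} some consequences.

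\subsection{Ideas}\label{ss:ideas}

A ring stack $R$ turns a scheme $X$ into a stack $X^R$, its \emph{transmutation}, by the rule $(\Spec B)^R(S)=\Map(B,R(S))$. Simpson's de~Rham stack~\cite{Simpson} arises in this way. So do the stacks behind crystalline, prismatic, and syntomic cohomology~\cite{Drinfeld,Bhatt}. Scholze proposed that motives, organized into a $2$-category, should be the universal case of this construction (cf.~\cite{Gestalten}).

Aoki~\cite{Aoki} proved this for the Morel--Voevodsky category $\SH$. Its $2$-category of kernels $2\SH(\ZZ)$ is freely generated by a smooth ring stack that is \emph{homologically trivial} and \emph{sutured}. The first condition says that $R$ has the homology of a point. The second says that $R^\times$ is open in $R$ with complement the origin. Both fail for Hodge cohomology and for the integral $p$-adic theories just mentioned.

These theories are represented in the category $\MS$ of motivic spectra of Annala--Iwasa and Annala--Hoyois--Iwasa~\cite{AI,AHI,Atiyah}. Zhang~\cite{Zhang} recently constructed six operations on $\MS$ and compared them with Kipp's six operations for syntomic cohomology~\cite{Kipp}. This leaves the question of what the $2$-category of kernels of $\MS$ classifies. The difficulty is that $\MS$ is built from smooth schemes, whereas the identity kernel is a pushforward along a closed immersion. In $\SH$, the localization theorem expresses this pushforward through smooth schemes. In $\MS$, that theorem is false.

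Our replacement is suggested by the solid affine line, in which the complement of the units is the spectrum of $\ZZ[[t]]$. We allow the complement $\fm$ of $R^\times$ to be larger than a point, and require only that it be \emph{affine}. This holds in $\MS$. Moreover, duality identifies the algebra of functions on $\fm$ with a twist of the homology of $R/R^\times$. The origin is cut out of $\fm$ by an augmentation of this algebra, so smooth schemes again control closed pushforward.

\subsection{Results}\label{ss:results}

Let $\QProj$ be the category of schemes that admit an immersion into some $\bP^n_\ZZ$ and whose affine coordinate rings have countable homotopy groups. Countability only serves to make it small. We write $2\MS(\ZZ)$ for the presentable $2$-category of kernels of $\MS$ on $\QProj$; see Section~\ref{ss:ker}. It is generated by objects $[X]$ with
\[
[X]\otimes[Y]\simeq[X\times Y],\qquad \Hom([X],[Y])\simeq\MS(X\times Y).
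\]

As in~\cite{Aoki}, a \emph{stack} over a stable presentably symmetric monoidal $2$-category $\cC$ is an object of $\CAlg(\cC)^{\op}$. A morphism $g$ is \emph{weakly suave} if $g^*$ has a linear left adjoint $g_\natural$, and \emph{prim} if $g^*$ has a linear right adjoint $g_*$. The other geometric terms below are explained in Section~\ref{s:stk}.

\begin{definition}\label{d:axioms}
Let $R$ be a ring stack with structure map $f\colon R\to *$ and zero section $s\colon *\to R$.
\begin{enumerate}
\item It is \emph{smooth} if $f$ is weakly suave, $s$ is prim, and $\theta=f_\natural s_*\unit$ is invertible.
\item It is \emph{local} if $\emptyset^R$ is empty, $R^\times\to R$ is an open immersion, and $R^\times$ and $1-R^\times$ cover $R$. Its \emph{maximal ideal} $\fm$ is the closed complement of $R^\times$.
\item A local ring stack is \emph{henselian} if for each $n\ge2$ the map
\[
(x,c_2,\dotsc,c_n)\mapsto(x+c_2x^2+\dotsb+c_nx^n,c_2,\dotsc,c_n)
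\]
is an automorphism of $\fm\times R^{n-1}$.
\item A smooth local ring stack is \emph{Tate} if $\fib(p_\natural\unit\to\unit)$ is invertible, where $p\colon(\bP^1)^R\to *$.
\end{enumerate}
\end{definition}

\begin{Theorem}\label{A}
The stable presentably symmetric monoidal $2$-category $2\MS(\ZZ)$ is freely generated by a smooth Tate henselian ring stack with affine maximal ideal. That is, for every $\cC$, evaluation at $\bA^1$ identifies $\Map_{\CAlg(2\PrL)}(2\MS(\ZZ),\cC)$ with the anima of such ring stacks over $\cC$.
\end{Theorem}

\begin{remark}
Aoki's ring stacks are exactly those in Theorem~\ref{A} with $\fm=*$; see Remark~\ref{r:aoki}. As in his theorem, the axioms concern only a line. Properness of $\bP^1$ and excision for blowups are consequences. We do not know whether the henselian condition follows from the others.
\end{remark}

The main step is the following result, whose first two parts hold for more ring stacks. We write $D_R(X)$ for the category of sheaves on $X^R$.

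\begin{Theorem}\label{B}
Let $R$ be a smooth local ring stack.
\begin{enumerate}
\item Transmutation carries smooth morphisms in $\QProj$ to weakly suave morphisms.
\item If $R$ is also henselian and Tate, then there is a unique morphism $\Phi\colon\MS\to D_R$ of functors $\QProj^{\op}\to\CAlg(\Prst)$ that commutes with $g_\natural$ for smooth $g$.
\item If in addition $\fm$ is affine, then transmutation carries projective morphisms $p$ to prim morphisms, and $\Phi$ commutes with $p_*$.
\end{enumerate}
\end{Theorem}

For sutured and homologically trivial $R$, part~(1) is proved in~\cite[Section~7.3]{Aoki}, following~\cite[Lecture~X]{Six}, by deforming a polynomial to its linear term. That argument needs homotopy invariance. The duality theorems of Zavyalov~\cite{Zavyalov} and Kipp~\cite[Theorem~C]{Kipp} do not, but they start from a formalism in which \'etale and proper morphisms already behave correctly.

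Lastly, we describe the part of the theory that $\SH$ does not see. Let $\MS^\circ(X)$ be the kernel of the $\bA^1$-localization $\MS(X)\to\SH(X)$.

\begin{Theorem}\label{C}
For $X\to S\gets Y$ in $\QProj$, the functor
\[
\MS(X)\otimes_{\MS(S)}\MS^\circ(Y)\to\MS^\circ(X\times_SY)
\]
is an equivalence.
\end{Theorem}

\subsection{Applications}\label{ss:app}

Let $E\in\CAlg(\MS(\ZZ))$, for example algebraic K-theory or algebraic cobordism. By Theorem~\ref{A}, there is a ring stack $R$ over the $2$-category of $E$-modules in $2\MS(\ZZ)$ with $D_R(X)=\Mod_E(\MS(X))$. By Theorem~\ref{C}, this auxiliary $2$-category is often unnecessary:

\begin{corollary}\label{c:E}
Suppose that the $\bA^1$-localization of $E$ vanishes. Then there is a ring stack $R$ as in Theorem~\ref{A} over the $2$-category of presentable $\Mod_E(\MS(\ZZ))$-linear categories such that $X^R$ is given by the category $\Mod_E(\MS(X))$ for every $X\in\QProj$.
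\end{corollary}

The hypothesis holds whenever some class in $E^0(\bA^1)$ restricts to $0$ at $0$ and to $1$ at $1$. The class $t$ works for Hodge cohomology and topological Hochschild homology, and $t^p$ works for de~Rham cohomology modulo~$p$.

In the other direction, Theorem~\ref{A} produces realizations from computations on a line. We carry this out for solid forms of Hodge cohomology, Hochschild homology, and de~Rham cohomology in characteristic~$p$ in Section~\ref{ss:ex}. We do not check the axioms for the analytic stacks of~\cite{Kipp}.

\subsection*{Outline}

Section~\ref{s:stk} collects facts about stacks. Section~\ref{s:ms} gives a criterion for mapping out of $\MS$. In Section~\ref{s:2ms}, we construct $2\MS(\ZZ)$ and check the axioms for its affine line. Theorems~\ref{B} and~\ref{A} are proved in Section~\ref{s:main}, and Theorem~\ref{C} in Section~\ref{s:kun}. The plan of combining the universal properties of~\cite{CLL} and~\cite{DG} is taken from~\cite{Aoki}.

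\section{Some geometry of stacks}\label{s:stk}

We fix a stable presentably symmetric monoidal $2$-category $\cC$. Our foundations, including conventions on size, are those of~\cite{Stefanich,AokiPr} as used in~\cite{Aoki}. We discuss affine maps and open immersions in Section~\ref{ss:aff}, a criterion for adjointness in Section~\ref{ss:trace}, and transmutation in Section~\ref{ss:trans}.

\subsection{Affine maps and open immersions}\label{ss:aff}

For a stack $X$, we write $[X]$ for the corresponding algebra and set $D(X)=\Hom_\cC(\unit,[X])\in\CAlg(\Prst)$. This is also the category of $[X]$-linear endomorphisms of $[X]$. The \emph{empty} stack corresponds to the zero algebra.

Since $2$-functors preserve adjunctions, weakly suave and prim maps, together with their adjoints, are compatible with base change and with morphisms $\cC\to\cC'$. In particular, the induced functors $g_\natural$ and $g_*$ on $D(-)$ satisfy base change and the projection formula.

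For $A\in\CAlg(D(X))$, let $\Spec_X(A)$ be the stack with algebra $[X]\otimes_{D(X)}\Mod_A(D(X))$. A lift of $g\colon Y\to X$ to this stack is an algebra map $g^*A\to\unit$. We call morphisms of the form $\Spec_X(A)\to X$ \emph{affine}. They are also preserved by base change and by morphisms $\cC\to\cC'$.

\begin{lemma}\label{l:aff}
For $N\in\cC$, we have $\Hom(N,[\Spec_X(A)])\simeq\Mod_A(\Hom(N,[X]))$. A morphism $g\colon Y\to X$ is affine if and only if it is prim and $g_*$ is conservative on $\Hom(N,-)$ for all $N$. In this case $Y\simeq\Spec_X(g_*\unit)$.
\end{lemma}

\begin{proof}
The free--forgetful adjunction for $A$ is $D(X)$-linear with monad $A\otimes-$, and the identity of $\Mod_A(D(X))$ is the realization of its bar resolution. Both facts survive tensoring with $[X]$ and applying $\Hom(N,-)$. So affine maps are prim with conservative pushforward, and the formula follows from the Barr--Beck theorem. Conversely, under the stated conditions $\Hom(N,[Y])$ is monadic for $g_*\unit\otimes-$. Hence $Y\to\Spec_X(g_*\unit)$ is an equivalence by Yoneda.
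\end{proof}

An \emph{open immersion} $j\colon U\to X$ is a weakly suave map with $\id\simeq j^*j_\natural$, or equivalently a weakly suave monomorphism~\cite[Section~4.1]{Aoki}. The cofiber of $j_\natural\unit\to\unit$ is then an idempotent algebra, whose spectrum is the \emph{closed complement} $X\setminus U$. A map $Y\to X$ factors through $X\setminus U$ if and only if $Y\times_XU$ is empty. Each $\Hom(N,[X])$ is a recollement of $\Hom(N,[U])$ and $\Hom(N,[X\setminus U])$. Finitely many open substacks \emph{cover} $X$ if their complements have empty intersection.

\begin{lemma}\label{l:open}
\leavevmode
\begin{enumerate}
\item A stack covered by open substacks $U$ and $V$ is the pushout $U\amalg_{U\cap V}V$. Conversely, the pushout of open immersions $U\gets W\to V$ is covered by the open substacks $U$ and $V$, which intersect in $W$.
\item A map $g\colon Y\to X$ is weakly suave if $Y$ has a finite open cover by stacks that are weakly suave over $X$.
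\item Let $j\colon U\to X$ be an open immersion and $p\colon Y\to X$ a prim map, with base changes $j'$ and $p'$. Then $j_\natural p'_*\to p_*j'_\natural$ is an equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
Limits in $\cC$ exist by~\cite[Theorem~D]{AokiPr} and are detected by the functors $\Hom(N,-)$. So the first claim of~(1) is the Mayer--Vietoris property of recollements. For the second, write $j\colon W\to V$. The projection $[U]\times_{[W]}[V]\to[U]$ has the fully faithful linear left adjoint $F\mapsto(F,j_\natural(F|_W))$, and the claim follows from this formula.

For~(2), we may assume $Y=U\cup V$. The identity of $[Y]$ is the pushout of the endomorphisms $j_\natural j^*$ attached to $U\cap V$, $U$, and $V$. The corresponding pushout of the morphisms $(gj)_\natural j^*$ is left adjoint to $g^*$.

The map in~(3) is an equivalence over $U$, and both sides vanish over $X\setminus U$ by base change.
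\end{proof}

\subsection{Traces and cycles}\label{ss:trace}

The following is a form of the trace--cycle criterion of Zavyalov~\cite[Section~3]{Zavyalov} and Scholze~\cite[Lecture~V]{Six}. It does not presuppose shriek functors.

\begin{lemma}\label{l:trace}
Let $g\colon Y\to X$ be a map of stacks with prim diagonal $d$, and let $\delta\in D(Y\times_XY)$ be in the image of $d_*$. Let $L\colon[Y]\to[X]$ be $[X]$-linear, and write $L_1=\id\otimes L$ and $L_2=L\otimes\id$ for the induced morphisms $[Y\times_XY]\to[Y]$.
\begin{enumerate}
\item Suppose that $\epsilon\colon L\unit\to\unit$ and $c\colon\delta\to\unit$ are maps such that $L_i\delta\to L_i\unit\to\unit$ is an equivalence for $i=1,2$. Then $\epsilon$ is the counit of a linear adjunction $L\dashv g^*$.
\item Suppose that $u\colon\unit\to L\unit$ and $c\colon\unit\to\delta$ are maps such that $\unit\to L_i\unit\to L_i\delta$ is an equivalence for $i=1,2$. Then $u$ is the unit of a linear adjunction $g^*\dashv L$.
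\end{enumerate}
\end{lemma}

\begin{proof}
We prove~(1); reversing the $2$-morphisms in the argument gives~(2). The linearity of $d_*$ gives $\delta\otimes\pr_1^*(-)\simeq\delta\otimes\pr_2^*(-)$. Hence $c$ induces
\[
\eta\colon\id\simeq L_1\delta\otimes-\simeq L_1(\delta\otimes\pr_2^*(-))\to L_1\pr_2^*\simeq g^*L.
\]
Up to an equivalence of its source, the composite $g^*\to g^*Lg^*\to g^*$ is $L_1\delta\to L_1\unit\to\unit$. Since $LL_1\simeq L\otimes L\simeq LL_2$, the composite $L\to Lg^*L\to L$ is likewise identified with
\[
L(L_2\delta\otimes-)\to L(L_2\unit\otimes-)\to L.
\]
Both triangle composites are thus invertible, so $\epsilon$ is a counit.
\end{proof}

\subsection{Transmutation}\label{ss:trans}

A \emph{ring stack} is a functor from finitely generated polynomial rings to $\CAlg(\cC)$ that preserves finite coproducts. Its left Kan extension to all rings preserves colimits. This defines a limit-preserving functor $X\mapsto X^R$ from affine schemes to stacks, with $R=(\bA^1)^R$ and $R^\times=\Gm^R$. For a stack $S$, the anima $R(S)=\Map(S,R)$ is a ring, and $\Map(S,(\Spec B)^R)\simeq\Map(B,R(S))$.

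Suppose that $R$ is local. Each $a\in R(S)$ defines an open substack $S_a=S\times_RR^\times$. We have $S_0=\emptyset$ and $S_{ab}=S_a\cap S_b$. Pulling back the cover of $R$ along $a/(a+b)$ gives
\begin{equation}\label{e:sum}
S_{a+b}\subset S_a\cup S_b.
\end{equation}
Hence transmutation carries finite covers by principal opens to open covers. By Lemma~\ref{l:open}(1), it extends uniquely by gluing to a functor on $\QProj$ that preserves finite limits, open immersions, and finite open covers. This extension commutes with morphisms $\cC\to\cC'$. We set $D_R(X)=D(X^R)$.

If $R$ is also weakly suave, then so is $(\bP^1)^R$ by Lemma~\ref{l:open}(2). Thus Definition~\ref{d:axioms}(4) makes sense.

\section{Motivic spectra}\label{s:ms}

We review $\MS$ in Section~\ref{ss:review}. In Section~\ref{ss:blow}, we show that blowup excision need not be checked when mapping out of it.

\subsection{A review of motivic spectra}\label{ss:review}

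For $X\in\QProj$, let $\Sm_X$ be the category of smooth $X$-schemes in $\QProj$, and let $\cS(X)$ be the category of Nisnevich sheaves of spectra on it. Using all finitely presented smooth $X$-schemes, or only the affine ones, gives the same sheaves. We write $M(W)$ for the object represented by $W$ and set $T=\fib(M(\bP^1)\to\unit)$.

Let $\Bl$ be the blowup of $\bA^n$ at the origin and $E$ its exceptional divisor. The category $\MS(X)$ of~\cite{Atiyah} is obtained from $\cS(X)$ in $\CAlg(\Prst)$ by inverting the maps
\begin{equation}\label{e:ebu}
M(\Bl)/M(E)\to M(\bA^n)/M(0)
\end{equation}
and making $T$ invertible. Thus $\MS(X)\simeq\cS(X)\otimes_{\cS(\ZZ)}\MS(\ZZ)$.

We use the following standard properties. The objects $T^{-n}\otimes M(W)$ are compact generators. The functor $\MS$ satisfies Zariski descent and commutes with filtered colimits of rings. For smooth $g$, there is a left adjoint $g_\natural$ satisfying base change and the projection formula. Finally, we have \emph{excision}: If $V\to X$ is \'etale and an isomorphism over the complement of an open $U$, then $\MS(X)/\MS(U)\simeq\MS(V)/\MS(V\times_XU)$.

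We need two deeper results. The first is~\cite[Theorem~1.1 and Section~5]{Atiyah}.

\begin{theorem}[Annala--Hoyois--Iwasa]\label{t:ahi}
For $p\colon\bP^n_X\to X$, let $\omega\in\MS(\bP^n_X)$ be the Thom object of the cotangent bundle; it is invertible, and a trivialization of that bundle over an open subset identifies it with $T^n$ there. There is an $\MS(X)$-linear equivalence $p_\natural(\omega^{-1}\otimes-)\simeq p_*$ compatible with base change in $X$. In particular, $p_*$ preserves colimits and satisfies base change and the projection formula.
\end{theorem}

The second is from~\cite[Sections~3 and~4]{DG}; see~\cite{Magen} for base $\infty$-categories. A \emph{pullback formalism} is a functor $D\colon\QProj^{\op}\to\CAlg(\PrL)$ such that $g^*$ has, for smooth $g$, a left adjoint $g_\natural$ satisfying base change and the projection formula. Morphisms are required to commute with these adjoints.

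\begin{theorem}[Drew--Gallauer]\label{t:dg}
The initial pullback formalism is $X\mapsto\PShv(\Sm_X)$. Its morphism to $D$ sends $g\colon W\to X$ to $g_\natural\unit$.
\end{theorem}

\subsection{Blowups}\label{ss:blow}

\begin{proposition}\label{p:blow}
Let $\cV\in\CAlg(\Prst)$, and let $M\colon\Sm_\ZZ\to\cV$ be a symmetric monoidal functor satisfying Zariski descent. If $T=\fib(M(\bP^1)\to\unit)$ is invertible, then \eqref{e:ebu} is an equivalence in $\cV$.
\end{proposition}

The proof splits off the positive weights of $M(\Gm)$, as in Bass's fundamental theorem (cf.~\cite{AI}). The use of commutators is modeled on~\cite[Section~4]{AHI}, where blowup excision is an assumption.

A \emph{$W$-family} of maps $N\to N'$ is a homotopy class of maps $M(W)\otimes N\to N'$. Families can be pulled back along maps of schemes, and composed and tensored using the diagonal of $W$. The $W$-families of endomorphisms of an invertible object commute with each other. Put $\bA^1_+=\bP^1\setminus\infty$ and $\bA^1_-=\bP^1\setminus0$. By descent, two families on $\bA^1_\pm$ that agree on $\Gm$ extend to a family on $\bP^1$.

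Multiplication makes $\Lambda=M(\Gm)$ and $M(\bA^1_\pm)$ into commutative algebras. The idempotents $[0]$ and $[\infty]$ give decompositions $M(\bA^1_\pm)\simeq\unit\times\Lambda_\pm$. For a $\Lambda$-module $N$, we write $t$ for the action, viewed as a $\Gm$-family of automorphisms of $N$. On $\Lambda_+$, this family extends to $\bA^1_+$ with value $0$ at the origin.

\begin{lemma}\label{l:p1}
\leavevmode
\begin{enumerate}
\item The family $t^2$ is the identity on $T$.
\item A map $h\colon\Lambda_\pm\to N$ satisfying $ht^2=h$ is zero.
\item The maps $\Lambda_\pm\to T$ induced by $\bA^1_\pm\subset\bP^1$ are zero. Every $\bP^1$-family takes the same value at $0$, $1$, and $\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $T$ is invertible, commutators in $\mathrm{PGL}_2(W)$ act trivially on it. The map $z\mapsto t^2z$ is the commutator of $z\mapsto tz$ and $z\mapsto1/z$, which proves~(1).

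The cyclic permutation of $0,1,\infty$ is a commutator in $S_3\subset\mathrm{PGL}_2(\ZZ)$. Hence $[1]-[0]=[\infty]-[1]$ as maps $\unit\to T$, and every $\bP^1$-family $\varphi$ satisfies $\varphi(1)-\varphi(0)=\varphi(\infty)-\varphi(1)$. For $h\colon\Lambda_+\to N$ as in~(2), glue the family $ht^2$ on $\bA^1_+$ to the constant family $h$ on $\bA^1_-$. The values at $0,1,\infty$ are $0,h,h$, so $h=0$. The case of $\Lambda_-$ is symmetric.

The first claim of~(3) follows from~(1) and~(2). The second follows because $[1]-[0]$ and $[1]-[\infty]$ factor through $\Lambda_+$ and $\Lambda_-$.
\end{proof}

\begin{lemma}\label{l:idem}
There is an idempotent $e\colon\unit\to\Lambda$ that maps to $1-[0]$ in $M(\bA^1_+)$ and induces an equivalence $e\Lambda\simeq\Lambda_+$.
\end{lemma}

\begin{proof}
Put $\Lambda'=M(\bA^1_+)\times\Lambda_-$. Descent gives a cofiber sequence $\Lambda\to\Lambda'\to M(\bP^1)/M(\infty)\simeq T$ of $\Lambda$-modules. The second map is zero in $\cV$ by Lemma~\ref{l:p1}(3). So with $I=T[-1]$, the sequence $I\to\Lambda\to\Lambda'$ is split exact in the homotopy category of $\cV$.

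Since $I$ is invertible, $\Lambda$ acts on it through a map $\rho\colon\Lambda\to\unit$. This map is multiplicative up to homotopy, and $\rho t^2=\rho$ by Lemma~\ref{l:p1}(1). Let $q\colon\unit\to N$ be the cofiber of $\rho|_I$. Then $q\rho$ factors through a map $h\colon\Lambda'\to N$. We have $ht^2=h$, since $\Lambda\to\Lambda'$ is equivariant and has a section in $\cV$. By Lemma~\ref{l:p1}(2), $h$ vanishes on $\Lambda_+$.

Choose $e\colon\unit\to\Lambda$ lifting $(1-[0],0)\in\pi_0\Lambda'$. Then $q\rho e=0$, so $\rho e$ factors through $\rho|_I$. After changing $e$ by a map $\unit\to I$, we have $\rho e=0$; that is, $e$ annihilates $I$. As $e^2-e$ factors through $I$, we get $e^3=e^2$. The idempotent $e^2$ has the required properties.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:blow}]
Call a $\Lambda$-module $N$ \emph{nonpositive} if the family $t^2$ on $N$ extends to $\bA^1_-$. We claim that then $eN=0$. The family $et$ extends to $\bA^1_+$, with value $0$ at the origin, by means of $M(\bA^1_+)\to\Lambda_+\simeq e\Lambda$. So $et^2$ extends to $\bP^1$, with value $0$ at $0$ and $e$ at $1$. The claim follows from Lemma~\ref{l:p1}(3).

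The modules $T$ and $\Lambda_-$ are nonpositive, and nonpositive modules are closed under tensor products with the diagonal action. Now
\[
Q=M(\bA^1)/M(\Gm)\simeq M(\bP^1)/M(\bA^1_-)
\]
is the cofiber of the equivariant map $\Lambda_-\to T$. Hence $e$ annihilates $Q^{\otimes n}\simeq M(\bA^n)/M(\bA^n\setminus0)$.

The scheme $\Bl$ is a line bundle over $E$. So $M(\Bl)/M(\Bl\setminus E)$ is a finite colimit of modules $M(U)\otimes Q$, where $U\subset E$ has the trivial action. It is therefore annihilated by $e$ too. We obtain
\[
eM(\Bl)\simeq eM(\bA^n\setminus0)\simeq eM(\bA^n).
\]
The actions on $\Bl$ and $\bA^n$ extend to the monoid $\bA^1_+$, so $e$ acts on the outer terms by $1-[0]$. They are thus the source and target of~\eqref{e:ebu}.
\end{proof}

\begin{corollary}\label{c:real}
Let $D$ be a pullback formalism with stable values. Suppose that pullback along every Nisnevich cover is conservative and that the reduced homology of $\bP^1$ is invertible in $D(\Spec\ZZ)$. Then the anima of morphisms of pullback formalisms $\MS\to D$ is contractible.
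\end{corollary}

\begin{proof}
Consider the morphism of Theorem~\ref{t:dg}. For a Nisnevich cover $\{V_a\to W\}$, the map from the realization of the homology of its \v Cech nerve to $\unit\in D(W)$ is an equivalence over each $V_a$, where the cover splits. Hence it is an equivalence. So $\PShv(\Sm_X)\to D(X)$ satisfies Nisnevich descent, and it factors through $\MS(X)$ by Proposition~\ref{p:blow}. Since $\PShv(\Sm_X)\to\MS(X)$ is an epimorphism in $\CAlg(\PrL)$, these factorizations are unique and natural in $X$. They commute with $g_\natural$, as one checks on the generators $T^{-n}\otimes M(W)$.
\end{proof}

\section{$2$-motives without homotopy invariance}\label{s:2ms}

We prove a substitute for the localization theorem in Section~\ref{ss:max} and apply it to closed immersions in Section~\ref{ss:closed}. We define $2\MS(\ZZ)$ in Section~\ref{ss:ker} and study its affine line in Section~\ref{ss:taut}.

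\subsection{The maximal ideal}\label{ss:max}

Let $\unit_\fm\in\MS(\bA^1)$ be the cofiber of $M(\Gm)\to\unit$. It is an idempotent algebra. Let $A\in\CAlg(\MS(\ZZ))$ be its pushforward, and put $\MS(\fm_X)=\Mod_{\unit_\fm}(\MS(\bA^1_X))$.

\begin{proposition}\label{p:max}
For $X\in\QProj$, the functor $\Mod_A(\MS(X))\to\MS(\fm_X)$ is an equivalence.
\end{proposition}

\begin{proof}
By excision, $\MS(\fm_X)$ is also the category of modules over an idempotent algebra on $\bP^1_X$ that comes from $\bP^1_\ZZ$. So by Theorem~\ref{t:ahi}, the pushforward $\MS(\fm_X)\to\MS(X)$ preserves colimits and satisfies base change and the projection formula. By the Barr--Beck theorem, it remains to show that $\MS(\fm_X)$ is generated by pullbacks from $X$.

We use an \'etale neighborhood as in Morel--Voevodsky's proof of purity~\cite{MV}. It suffices to treat $\unit_\fm\otimes M(W)$ for $W$ \'etale over $\bA^d\times\bA^1_X$. Let $W_0$ be the fiber of $W$ over $0\in\bA^1$. Then $W'=W_0\times\bA^1$ is also \'etale over $\bA^d\times\bA^1_X$. From the fiber product of $W$ and $W'$ over this base, remove the closed subset $(W_0\times_{\bA^d_X}W_0)\setminus\Delta$. The result is \'etale over both $W$ and $W'$, and both maps are isomorphisms over $0$. Nisnevich descent gives $\unit_\fm\otimes M(W)\simeq\unit_\fm\otimes M(W')$, which is the pullback of $M(W_0)$.
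\end{proof}

\subsection{Closed immersions}\label{ss:closed}

Base change and the projection formula for closed immersions in $\MS$ are due to Zhang~\cite{Zhang}. We include a proof based on Proposition~\ref{p:max}, since the same d\'evissage is needed in Section~\ref{ss:proj}.

\begin{theorem}[cf.~Zhang]\label{t:closed}
Let $i\colon Z\to X$ be a closed immersion and $X'\to X$ a morphism in $\QProj$. Then $\Mod_{i_*\unit}(\MS(X'))\to\MS(Z\times_XX')$ is an equivalence.
\end{theorem}

\begin{lemma}\label{l:unst}
Let $i\colon Z\to X$ be a closed immersion and $g\colon X'\to X$ a morphism of affine schemes in $\QProj$. Then $i_*\colon\cS(Z)\to\cS(X)$ is conservative and preserves colimits, and $g^*i_*\to i'_*g'^*$ is an equivalence.
\end{lemma}

\begin{proof}
Smooth $Z$-schemes lift to $X$ Zariski locally, and $i^*$ preserves compact objects. This gives the first two claims.

For the last, write $X=\Spec B$ and $Z=\Spec\bar B$, and first consider presheaves on smooth affine schemes. Both sides preserve colimits, so it suffices to treat the presheaf represented by a smooth affine $Z$-scheme $W$. We use Mathew's criterion~\cite[Proposition~A.0.1]{EHKSY}: A functor from $B$-algebras to anima is left Kan extended from smooth algebras if it preserves filtered colimits, carries henselian surjections to surjections on $\pi_0$, and preserves pullbacks of pairs of henselian surjections. The functor $C\mapsto W(C\otimes_B\bar B)$ has these properties. Indeed, $-\otimes_B\bar B$ preserves henselian surjections and their pullbacks, and points of smooth affine schemes lift along henselian surjections. Hence both $g^*i_*W$ and $i'_*g'^*W$ are given by $C\mapsto W(C\otimes_B\bar B)$.

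It remains to see that closed pushforward commutes with sheafification on presheaves $F$ with $F(\emptyset)=0$; presheaf pullback preserves this condition. Our schemes have noetherian truncations of finite dimension, so equivalences of Nisnevich sheaves are detected on stalks. Let $v$ be a point of $V\in\Sm_X$. If $v\in V_Z$, then the stalk of $i_*F$ at $v$ is the stalk of $F$ at $v$, because \'etale neighborhoods lift locally. Otherwise it is zero. This proves the claim.
\end{proof}

Let $G_n$ be the spectrum of the free ring on a generator of degree $n$. Thus $G_0=\bA^1$ and $G_{n+1}=*\times_{G_n}*$.

\begin{lemma}\label{l:bar}
Let $X\in\QProj$ be affine, and let $Z$ be the fiber over $0$ of a map $t\colon X\to G_n$. Let $X^\bullet=G_n^{\bullet}\times X$ be the cobar construction with limit $*\times_{G_n}X=Z$. Then $\lvert\MS(X^\bullet)\rvert\to\MS(Z)$ is an equivalence in $\CAlg(\Prst)$.
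\end{lemma}

\begin{proof}
It suffices to prove this for $\cS$, since $\MS$ is a base change of it. Passing to right adjoints, we must show that $\cS(Z)\to\lim\cS(X^\bullet)$ is an equivalence, where the transition functors are pushforwards. We compute the limit using only the cofaces, which are closed immersions.

Set $X^{-1}=Z$. The d\'ecalage $X^{\bullet+1}$ is the cobar construction for $G_n\times_{G_n}X$. It is split with limit $X$, and $d^0\colon X^\bullet\to X^{\bullet+1}$ is the base change of $0\colon *\to G_n$, also in degree $-1$. Consider
\[
\pi=d^0_*\colon\lim\cS(X^\bullet)\to\lim\cS(X^{\bullet+1})\simeq\cS(X).
\]
This is evaluation in degree $0$, so it is conservative and preserves colimits. By Lemma~\ref{l:unst}, the functors $(d^0)^*$ commute with the transition functors. Hence the left adjoint of $\pi$ is computed degreewise, and it is $i^*$ followed by the comparison functor. So $\pi$ and $i_*$ are monadic and the comparison induces an equivalence of monads. We conclude by~\cite[Corollary~4.7.3.16]{HA}.
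\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:closed}]
Call $i$ \emph{good} if there is $B\in\CAlg(\MS(X))$ with an algebra map $i^*B\to\unit$ inducing equivalences $\Mod_B(\MS(X'))\simeq\MS(Z\times_XX')$ for all $X'$. Then necessarily $B\simeq i_*\unit$. Goodness is Zariski local on $X$, and it suffices to test affine $X'$. It is stable under base change, composition, and sequential limits of affine schemes.

A surjection of countable rings is a countable composite of cell attachments, which correspond to base changes of $0\colon *\to G_n$. So it suffices to show that these maps are good. We use induction on $n$ and the notation of Lemma~\ref{l:bar}.

Let $n=0$. Let $\mathcal Q^k$ be the quotient of $\MS(X^k)$ by the objects extended from the open complement of $Z\subset X^k$. These categories form a simplicial object, and we have
\[
\lvert\MS(X^\bullet)\rvert\to\lvert\mathcal Q^\bullet\rvert\to\MS(Z).
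\]
The first map is an epimorphism and the composite is an equivalence, so both maps are equivalences. As a subset of $X^k=\bA^k\times X$, the scheme $Z$ is cut out by $t$ and the $k$ coordinates. Applying Proposition~\ref{p:max} $k$ times gives
\[
\mathcal Q^k\simeq\Mod_{B_k}(\MS(X)),\qquad B_k=A^{\otimes k}\otimes t^*\unit_\fm.
\]
The functor $B\mapsto\Mod_B(\MS(X))$ to $\CAlg(\Prst)_{\MS(X)/}$ is fully faithful and preserves colimits. Hence the $B_k$ form a simplicial algebra, and $\MS(Z)\simeq\Mod_{\lvert B_\bullet\rvert}(\MS(X))$. The formation of $B_\bullet$ commutes with pullback in $X$, so $0\colon *\to G_0$ is good.

Let $n\ge1$. The map $G_n\to *$ is a base change of $0\colon *\to G_{n-1}$, so it is good by induction. Hence $\MS(X^k)$ itself has the form $\Mod_{B_k}(\MS(X))$, compatibly with pullback. We conclude in the same way.
\end{proof}

\subsection{Kernels}\label{ss:ker}

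Call a morphism $Y\to X$ in $\QProj$ \emph{projective} if it factors through a closed immersion into some $\bP^n_X$. Open immersions and projective morphisms are stable under composition and base change and satisfy cancellation.

Every morphism is an open immersion followed by a projective morphism. Indeed, it factors through an immersion $k\colon Y\to\bP^n_X$. Take the subalgebra of $\tau_{\ge0}k_*\mathcal O_Y$ formed by the components that come from the structure sheaf of $\bP^n_X$. Its relative spectrum is closed in $\bP^n_X$ and contains $Y$ as an open subscheme.

Call a lax symmetric monoidal functor from $\QProj^{\op}$ to a symmetric monoidal $2$-category \emph{biadjointable} if it has left adjoints $j_\natural$ for open immersions and right adjoints $p_*$ for projective morphisms, subject to base change, the projection formulas, and the condition in Lemma~\ref{l:open}(3). By the above, \cite[Theorem~B]{CLL} applies and gives the following.

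\begin{theorem}[Cnossen--Lenz--Linskens]\label{t:cll}
There is a symmetric monoidal $2$-category $2\mathrm{Span}$, whose $1$-morphisms are the spans in $\QProj$, with the following property. Restriction to $\QProj^{\op}$ identifies lax symmetric monoidal $2$-functors on $2\mathrm{Span}$ with biadjointable functors, and their morphisms with the transformations that commute with all $j_\natural$ and $p_*$.
\end{theorem}

The functor $\MS$ is biadjointable by Theorems~\ref{t:ahi} and~\ref{t:closed}. The last condition follows from the projection formula as in Lemma~\ref{l:open}(3).

\begin{definition}
We set $2\MS(\ZZ)=\Mod_{\MS}(\Fun(2\mathrm{Span},\Prst))$, using Day convolution.
\end{definition}

Every object of $2\mathrm{Span}$ is self-dual. Hence the free modules $[X]=\MS(X\times-)$ satisfy the formulas of Section~\ref{ss:results}. They generate, and the functors $\Hom([X],-)$ preserve colimits. It follows that using the $1$-category of spans, as in~\cite[Section~2.2]{Aoki}, gives the same $2$-category.

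By the universal properties of Day convolution and of modules, a morphism $F\colon2\MS(\ZZ)\to\cC$ is a symmetric monoidal $2$-functor $H\colon2\mathrm{Span}\to\cC$ together with an algebra map $\MS\to\Hom_\cC(\unit,H(-))$. Theorem~\ref{t:cll} turns this into the following description.

\begin{corollary}\label{c:pairs}
The anima of morphisms $F\colon2\MS(\ZZ)\to\cC$ is that of pairs $(H,\Phi)$, where $H\colon\QProj^{\op}\to\cC$ is symmetric monoidal and biadjointable, and $\Phi\colon\MS\to\Hom_\cC(\unit,H(-))$ is a morphism of $\CAlg(\Prst)$-valued functors commuting with all $j_\natural$ and $p_*$. Here $H=F[-]$, and $\Phi$ is the effect of $F$ on $\Hom(\unit,-)$.
\end{corollary}

\subsection{The tautological ring stack}\label{ss:taut}

Since $X\mapsto[X]$ is symmetric monoidal, it defines a functor from $\QProj$ to stacks over $2\MS(\ZZ)$ that preserves finite products. Its restriction to affine spaces is a ring stack $R$.

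\begin{proposition}\label{p:taut}
This ring stack is smooth, Tate, and henselian, and its maximal ideal is $\Spec(A)$. Moreover, $[X^R]\simeq[X]$ naturally in $X\in\QProj$.
\end{proposition}

\begin{proof}
By construction, $X\mapsto[X]$ carries projective morphisms to prim maps and open immersions to open immersions. It preserves finite open covers by Zariski descent for $\MS$. We test conservativity and equivalences on the functors $\Hom([W],-)$.

By Lemma~\ref{l:aff} and Theorem~\ref{t:closed}, a closed immersion $i$ goes to $\Spec(i_*\unit)$. The algebra $i_*\unit$ commutes with base change and carries sequential limits of closed subschemes to colimits. So the canonical map $[X^R]\to[X]$ is an equivalence for affine $X$, by attaching cells to a polynomial ring. It follows that $R$ is local and that $[X^R]\simeq[X]$ for all $X$.

The stack $\fm$ is closed in the prim stack $\bP^1$, hence prim. We have $\Hom([W],[\fm])\simeq\MS(\fm_W)$. By Lemma~\ref{l:aff} and Proposition~\ref{p:max}, we get $\fm\simeq\Spec(A)$.

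Over any base, the map $x\mapsto x+c_2x^2+\dotsb+c_nx^n$ restricts near the zero section to an \'etale map that is an isomorphism over the zero section. By excision, it induces an autoequivalence of $\MS(\fm_{\bA^{n-1}\times W})$. So $R$ is henselian.

We show that $R$ is smooth. Factor $f$ as $j\colon\bA^1\to\bP^1$ followed by $p\colon\bP^1\to *$, and set
\[
L=p_*j_\natural(T\otimes-)\colon[\bA^1]\to\unit.
\]
By Theorem~\ref{t:ahi}, it acts on $\MS(\bA^1_W)$ as $f_\natural$, compatibly with pullback in $W$. In particular, $f_\natural s_*\unit\simeq T$ in $\MS(\ZZ)$. Let $\epsilon\colon L\unit\to\unit$ be the counit of $f_\natural$. Let $c_0\colon s_*T^{-1}\to\unit$ be adjoint to $f_\natural s_*T^{-1}\simeq\unit$, and let $c\colon d_*T^{-1}\to\unit$ be its pullback along $(x,y)\mapsto x-y$. The function $x-y$ is a fiber coordinate for each projection $\bA^2\to\bA^1$. So both composites in Lemma~\ref{l:trace}(1) are pullbacks of the equivalence $f_\natural s_*T^{-1}\simeq\unit$. Hence $R$ is weakly suave, with $\theta\simeq T$.

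Finally, $R$ is Tate because $T$ is invertible.
\end{proof}

\section{$2$-motives and henselian ring stacks}\label{s:main}

We fix a smooth local ring stack $R$ over $\cC$, and use the same letter for a map of schemes and its transmutation. The three parts of Theorem~\ref{B} are proved in Sections~\ref{ss:sm}--\ref{ss:proj}, and Theorem~\ref{A} in Section~\ref{ss:univ}.

\subsection{Smooth morphisms}\label{ss:sm}

Let $c_0\colon s_*\theta^{-1}\to\unit$ in $D_R(\bA^1)$ be adjoint to $f_\natural s_*\theta^{-1}\simeq\unit$. An open subscheme $U\subset\bA^1_X$ has weakly suave structure map $p\colon U\to X$. For a function $P\colon U\to\bA^1$, we define
\[
\deg(U,P)\colon p_\natural P^*s_*\theta^{-1}\xrightarrow{P^*c_0}p_\natural\unit\to\unit
\]
in $D_R(X)$. The next lemma replaces the use of homotopy invariance.

\begin{lemma}\label{l:deg}
Suppose that $U$ contains the section $x=a$ and that $P=u\cdot(x-a)$ for a unit $u$ on $U$. Then $\deg(U,P)$ is an equivalence.
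\end{lemma}

\begin{proof}
Consider $\bA^1_{\Gm}$ with fiber coordinate $y$ and base coordinate $v$. The maps $y^*c_0$ and $(vy)^*c_0$ both have source $s_*\theta^{-1}$. Both are adjoint to equivalences $f_\natural s_*\theta^{-1}\to\unit$ in $D_R(\Gm)$, since $y\mapsto vy$ is an automorphism over $\Gm$. So they differ by an automorphism of $\unit\in D_R(\Gm)$, and hence are equivalent as objects over $\unit$.

Pulling this back along $(u,x-a)\colon U\to\Gm\times\bA^1$ reduces us to $u=1$. Then $P^*s_*\theta^{-1}$ is pushed forward from the section, so we may enlarge $U$ to $\bA^1_X$ by Lemma~\ref{l:open}(3). After a translation we have $a=0$, and the claim holds by the definition of $c_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}(1)]
By Lemma~\ref{l:open}(2), the question is Zariski local on the source. Locally, a smooth morphism is a composite of a standard \'etale map, a projection from an affine space, and an open immersion~\cite[Tag~00UE]{SP}. So it suffices to treat $g\colon Y\to X$, where $X$ is affine, $P$ is a polynomial, $U\subset\bA^1_X$ is a principal open on which $P'$ is invertible, and $i\colon Y\to U$ is the zero locus of $P$.

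The map $i$ is a base change of $s$, hence prim. Put $L=\theta^{-1}\otimes p_\natural i_*(-)$ and $\epsilon=\deg(U,P)\colon L\unit\to\unit$. The diagonal $d$ of $g$ is open and closed. Let $c\colon d_*\unit\to\unit$ be the inclusion of the corresponding summand. We check the hypothesis of Lemma~\ref{l:trace}(1); its two cases are symmetric.

After base change along $g$, we have a section $\sigma$ of $g$, given by a root $a$ of $P$. We must show that $L\sigma_*\unit\to L\unit\to\unit$ is an equivalence. Write $P=u\cdot(x-a)$, and let $j\colon U'\to U$ be the locus where $u$ is invertible. Since $u(a)=P'(a)$ is a unit, $Y\cap U'$ is exactly the section. So $i_*\sigma_*\unit\to i_*\unit$ is the counit $j_\natural j^*i_*\unit\to i_*\unit$. The composite in question is therefore $\deg(U',P)$, and Lemma~\ref{l:deg} applies.
\end{proof}

\subsection{Nisnevich descent}

\begin{lemma}\label{l:hens}
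Suppose that $R$ is henselian. For a stack $S$, let $I\subset\pi_0R(S)$ consist of the maps that factor through $\fm$. Then $(\pi_0R(S),I)$ is a henselian pair.
\end{lemma}

\begin{proof}
We have $a\in I$ if and only if $S_a$ is empty. By~\eqref{e:sum}, $I$ is an ideal and $1+I$ consists of units. By Gabber's criterion~\cite[Tag~09XI]{SP}, it remains to find a root in $1+I$ of each polynomial $z^n(z-1)+a_nz^n+\dotsb+a_0$ with $a_k\in I$. Substituting $z=1+x$ gives $b_0+b_1x+\dotsb+b_{n+1}x^{n+1}$ with $b_0\in I$ and $b_1\in1+I$. After dividing by $b_1$, Definition~\ref{d:axioms}(3) provides a root $x\in I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}(2)]
By part~(1), $D_R$ is a pullback formalism. By Corollary~\ref{c:real}, it suffices to show that pullback along Nisnevich covers is conservative. This is known for Zariski covers. By~\cite[Proposition~2.3.2]{AHW}, it remains to treat covers $\{\Spec B[1/b],\Spec B'\}$ of $\Spec B$, where $B\to B'$ is \'etale and $\pi_0B/b\simeq\pi_0B'/b$.

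Let $S$ be the closed complement of $(\Spec B[1/b])^R$ in $(\Spec B)^R$. The tautological map $B\to R(S)$ carries $b$ into $I$. This gives a $B$-algebra map $B'\to\pi_0R(S)/I$. It lifts to $\pi_0R(S)$ by Lemma~\ref{l:hens}, and then to $R(S)$ by \'etaleness. So $S\to(\Spec B)^R$ factors through $(\Spec B')^R$. An object that vanishes on the cover thus vanishes on an open substack and on its complement, and is zero.
\end{proof}

\subsection{Projective morphisms}\label{ss:proj}

We now assume that $R$ is also henselian and Tate and that $\fm=\Spec(A_R)$ is affine. We have the realization $\Phi$ of Theorem~\ref{B}(2). It carries $\unit_\fm$ to the idempotent algebra of $\fm\subset R$, which we also denote by $\unit_\fm$. Hence it induces an algebra map $\Phi(A)\to A_R$. The key point is the following.

\begin{proposition}\label{p:key}
The map $\Phi(A)\to A_R$ is an equivalence.
\end{proposition}

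\begin{lemma}\label{l:dual}
Let $A_R$ act on $Q=f_\natural\unit_\fm$ through its action on $\unit_\fm$. Then $Q\simeq A_R\otimes\theta$ as an $A_R$-module.
\end{lemma}

\begin{proof}
Write $k\colon\fm\to R$ and $\lambda=f_\natural k_*\colon[\fm]\to\unit$. The diagonal $d$ of $\fm$ is affine. We compute $(\id\otimes\lambda)(d_*\unit)\in D(\fm)$ in two ways.

First, $D(\fm\times\fm)$ is the category of $A_R$-bimodules, and $d_*\unit$ is the diagonal bimodule. So the result is $\lambda(\unit)=Q$ with the stated action. Second, it is the $\natural$-pushforward along $\fm\times R\to\fm$ of $(\id,k)_*\unit$. The automorphism $(a,x)\mapsto(a,x-a)$ carries the graph $(\id,k)$ to the zero section. So the result is the pullback of $\theta$ to $\fm$, which is $A_R\otimes\theta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:key}]
By Proposition~\ref{p:taut}, Lemma~\ref{l:dual} also applies to the tautological ring stack. It gives $f_\natural\unit_\fm\simeq A\otimes T$ as $A$-modules in $\MS(\ZZ)$. The realization $\Phi$ commutes linearly with $f_\natural$, and it carries the action of $A$ on $\unit_\fm$ to the restriction of the action of $A_R$. Therefore
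\[
\Phi(A)\otimes\Phi(T)\simeq Q\simeq A_R\otimes\theta
\]
as $\Phi(A)$-modules. So the $\Phi(A)$-algebra $A_R$ is invertible as a module.

The unit $u\colon\unit\to B$ of an invertible algebra is an equivalence. Indeed, $u\otimes B$ has a retraction, so $u$ has a retraction $r$. The endomorphism $ur$ of $B$ is multiplication by some endomorphism $\nu$ of $\unit$, and $\nu=r(ur)u=1$.
\end{proof}

\begin{remark}\label{r:aoki}
By Lemma~\ref{l:p1}(3), we have $Q\simeq\Phi(T)\oplus\Lambda_-[1]$, where $\Lambda_-$ is the reduced homology of $R$. The last argument shows that a split monomorphism between invertible objects is an equivalence. With Lemma~\ref{l:dual}, it follows that $A_R\simeq\unit$ if and only if $\Lambda_-=0$. Thus $R$ is sutured if and only if it is homologically trivial. Conversely, a homologically trivial smooth sutured ring stack has $\fm=*$, and the reduced homology of its projective line is $\theta$. So it satisfies our axioms.
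\end{remark}

\begin{lemma}\label{l:cl}
For a closed immersion $i\colon Z\to X$ in $\QProj$, the map $Z^R\to\Spec_{X^R}(\Phi(i_*\unit))$ is an equivalence. In particular, $Z^R\to X^R$ is prim and $\Phi$ commutes with $i_*$.
\end{lemma}

\begin{proof}
By Theorem~\ref{t:closed}, the assertion says that
\[
\begin{tikzcd}
\MS(X)\otimes\unit\ar[r]\ar[d]&\MS(Z)\otimes\unit\ar[d]\\
{[X^R]}\ar[r]&{[Z^R]}
\end{tikzcd}
\]
is a pushout in $\CAlg(\cC)$. This is Zariski local on $X$. It is stable under composition, base change, and sequential limits of affine schemes, since both rows are compatible with these operations. As before, it suffices to treat $0\colon *\to G_n$.

For $n=0$, factor this map as $*\to\fm\to\bA^1$, using $\MS(\fm_{\ZZ})$ in the top row. The square for $\fm\to\bA^1$ is a pushout because $\Phi$ preserves $\unit_\fm$. The square for $\fm\to *$ is a pushout by Propositions~\ref{p:max} and~\ref{p:key}. Since $*\to\fm\to *$ is the identity, the square for $*\to\fm$ is a pushout by cancellation.

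For $n\ge1$, the square for $G_n\to *$ is a pushout by induction and base change. We cancel again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}(3)]
By Lemma~\ref{l:cl}, it remains to treat $\bP^n_X\to X$. Let $p\colon\bP^n\to\Spec\ZZ$, with diagonal $d$. By part~(1), $p$ is weakly suave over both $2\MS(\ZZ)$ and $\cC$.

Over $2\MS(\ZZ)$, put $L=p_\natural(\omega^{-1}\otimes-)$. By Theorem~\ref{t:ahi}, it acts on each $\MS(\bP^n_W)$ as $p_*$, compatibly with pullback. Let $u\colon\unit\to L\unit$ and $c\colon\unit\to d_*\unit$ be the units. Each composite $\unit\to L_i\unit\to L_id_*\unit$ is then the unit $\unit\to\pr_{i,*}d_*\unit$, which is an equivalence.

This last statement involves only pullbacks, tensor products, $\natural$-pushforwards, and $d_*$. All of these commute with $\Phi$. So it also holds over $\cC$ for $L=p_\natural(\Phi(\omega)^{-1}\otimes-)$, $\Phi(u)$, and $\Phi(c)$. By Lemma~\ref{l:trace}(2), we have linear adjunctions $p^*\dashv L$ over both $2$-categories, with units $u$ and $\Phi(u)$. In particular, $p$ and its base changes are prim over $\cC$.

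After base change to $X$, the linear equivalence $\Phi L\simeq L\Phi$ matches the units of these adjunctions. It is therefore the mate of $p^*\Phi\simeq\Phi p^*$, and $\Phi$ commutes with $p_*$.
\end{proof}

\subsection{The universal property}\label{ss:univ}

\begin{proof}[Proof of Theorem~\ref{A}]
The axioms are preserved by morphisms of presentably symmetric monoidal $2$-categories. So Proposition~\ref{p:taut} gives a map from $\Map(2\MS(\ZZ),\cC)$ to the anima of ring stacks satisfying them. We describe its source by Corollary~\ref{c:pairs}.

We first show that this map is a monomorphism. Let $F$ correspond to $(H,\Phi)$, and let $R$ be its ring stack. By Proposition~\ref{p:taut}, $H$ is the transmutation by $R$. Thus, as a functor to $\CAlg(\cC)$, it is left Kan extended from polynomial rings to affine schemes and then right Kan extended to $\QProj$. On functors with this property, restriction to polynomial rings is fully faithful. Next, smooth morphisms are weakly suave over $2\MS(\ZZ)$ by Theorem~\ref{B}(1), and $F$ preserves adjunctions. So $\Phi$ is a morphism of pullback formalisms. By Theorem~\ref{B}(2), the anima of possible $\Phi$ for this $H$ is contractible.

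We now show that the map is surjective. Given $R$, put $H(X)=[X^R]$. This functor is biadjointable by Theorem~\ref{B}(3) and Lemma~\ref{l:open}(3). The morphism $\Phi$ of Theorem~\ref{B} commutes with all $j_\natural$ and $p_*$. So $(H,\Phi)$ defines a morphism $2\MS(\ZZ)\to\cC$, whose ring stack is $R$.
\end{proof}

\section{Ring stacks in linear categories}\label{s:kun}

We prove Theorem~\ref{C} and Corollary~\ref{c:E} in Section~\ref{ss:kun} and give examples in Section~\ref{ss:ex}.

\subsection{The K\"unneth formula}\label{ss:kun}

Write $\cV=\MS(\ZZ)$, and let $\Lambda_+\in\cV$ be the reduced motive of $\bA^1$, as in Section~\ref{ss:blow}. The category $\SH(X)$ consists of the $\bA^1$-invariant objects of $\MS(X)$. So $\MS^\circ(X)$ is the localizing subcategory generated by the compact objects $\Lambda_+\otimes T^{-n}\otimes M(W)$.

\begin{lemma}\label{l:gen}
For $f\colon\bA^n_Y\to Y$, the category $\MS^\circ(\bA^n_Y)$ is generated by $f^*\MS^\circ(Y)$ as a localizing subcategory.
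\end{lemma}

\begin{proof}
We may assume $n=1$. Call an object \emph{unipotent} if it lies in the localizing subcategory generated by pullbacks from $\Spec\ZZ$.

The $\bA^1$-family $t$ on $\Lambda_+$ is an endomorphism of the pullback of $\Lambda_+$ to $\bA^1$. Its cofiber $K$ is unipotent. Since $t$ is invertible over $\Gm$, we have $K\otimes\unit_\fm\simeq K$. By Proposition~\ref{p:max}, $s_*\unit$ lies in the localizing subcategory generated by the objects $\unit_\fm\otimes N$ with $N\in\cV$. Hence $K\otimes s_*\unit$ is unipotent. Since $t$ vanishes at the origin,
\[
K\otimes s_*\unit\simeq s_*(\Lambda_+\oplus\Lambda_+[1]).
\]
So $\Lambda_+\otimes s_*\unit$ is unipotent. Pulling back along $(x,y)\mapsto x-y$ shows that $\Lambda_+\otimes d_*\unit\in\MS(\bA^2)$ is unipotent.

For $F\in\MS(\bA^1_Y)$, we have
\[
T\otimes\Lambda_+\otimes F\simeq\pr_{1,\natural}(\Lambda_+\otimes d_*\unit\otimes\pr_2^*F).
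\]
Replacing the kernel $\Lambda_+\otimes d_*\unit$ by the pullback of $N\in\cV$ gives $f^*(N\otimes f_\natural F)$. So $\Lambda_+\otimes F$ lies in the localizing subcategory generated by $f^*\MS(Y)$. We tensor once more with the algebra $\Lambda_+$, which is a retract of $\Lambda_+\otimes\Lambda_+$, to conclude.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
First let $S=\Spec\ZZ$, and write $\Theta\colon\MS(X)\otimes_\cV\MS^\circ(Y)\to\MS^\circ(X\times Y)$. The source is compactly generated by exterior products of compact objects, and $\Theta$ preserves compact objects.

Suppose that $X=\bA^n$. Both sides receive a functor $f^*$ from $\MS^\circ(Y)$ with a left adjoint $f_\natural$, and $\Theta$ commutes with both functors. Hence
\[
\Map(N,N')\to\Map(\Theta N,\Theta N')
\]
is an equivalence whenever $N'$ is in the image of $f^*$. That image generates the target by Lemma~\ref{l:gen}. It generates the source by the same lemma for $\Spec\ZZ$, since $F\boxtimes(\Lambda_+\otimes F')\simeq(\Lambda_+\otimes F)\boxtimes F'$. So the displayed map is an equivalence for compact $N$ and all $N'$. It follows that $\Theta$ is fully faithful and essentially surjective.

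For a closed immersion $i\colon X\to\bA^n$, both sides are obtained from the case of $\bA^n$ by taking $i_*\unit$-modules, by Theorem~\ref{t:closed}. This covers affine $X$. For general $X$, choose a finite affine open cover. Both sides are the colimits, along the functors $j_\natural$, of their values on the intersections. This settles the case $S=\Spec\ZZ$.

In particular, $\MS^\circ(X)\simeq\MS(X)\otimes_\cV\MS^\circ(\ZZ)$, and all exterior product functors for $\MS$ become equivalences after applying $-\otimes_\cV\MS^\circ(\ZZ)$. For general $S$, Proposition~\ref{p:taut} gives $[X\times_SY]\simeq[X]\otimes_{[S]}[Y]$. Applying $\Hom(\unit,-)$ to the bar construction yields
\[
\MS(X\times_SY)\simeq\lvert\MS(X\times S^\bullet\times Y)\rvert.
\]
After tensoring with $\MS^\circ(\ZZ)$, the right side becomes the bar construction for $\MS(X)\otimes_{\MS(S)}\MS^\circ(Y)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:E}]
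Consider the lax symmetric monoidal $2$-functor $N\mapsto\Mod_E(\Hom(\unit,N))$ from $2\MS(\ZZ)$ to presentable $\Mod_E(\cV)$-linear categories. It is $\Prst$-linear and preserves colimits. Since $E\in\MS^\circ(\ZZ)$, every $E$-module in $\MS(X)$ lies in $\MS^\circ(X)$. So by Theorem~\ref{C}, this $2$-functor is symmetric monoidal on the generators $[X]$, and hence everywhere. We apply it to the tautological ring stack.
\end{proof}

\subsection{Solid examples}\label{ss:ex}

Let $k$ be $\ZZ$ or $\FF_p$. For a smooth $k$-algebra $B$, let $E(B)$ be one of the following $\mathbb{E}_\infty$-$B$-algebras: the Hodge algebra $\bigoplus_i\Omega^i_{B/k}[-i]$, the Hochschild homology $\mathrm{HH}(B/k)$, or, for $k=\FF_p$, the de~Rham complex, on which $B$ acts through Frobenius.

In each case $E$ satisfies the K\"unneth formula and \'etale base change, and is left Kan extended from polynomial algebras. The algebra $E(k[t])$ is perfect over $k[t]$, and its dual is a shift of itself as an $E(k[t])$-module. The reduced cohomology of $\bP^1$ with coefficients in $E$ is a shift of $k$. These facts follow from the Hochschild--Kostant--Rosenberg and Cartier isomorphisms.

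We use the following facts about the solid modules of Clausen--Scholze; see~\cite[Lectures~VIII--XI]{Condensed}. The functor $B\mapsto D(B_\blacksquare)$ carries tensor products of finitely generated $k$-algebras to tensor products of categories. Pullback from $D(k_\blacksquare)$ to $D(k[t]_\blacksquare)$ has a linear left adjoint, which is a shift of $f_!$. The map $k[t]_\blacksquare\to k[t^{\pm1}]_\blacksquare$ is an open immersion whose complement is $\Mod_{k[[t]]}(D(k_\blacksquare))$. Finally, Zariski covers give open covers, and $\bP^1$ is proper.

\begin{proposition}
The functor sending a polynomial ring $P$ to $\Mod_{E(B)}(D(B_\blacksquare))$, where $B=P\otimes k$, is a ring stack as in Theorem~\ref{A} over presentable $D(k_\blacksquare)$-linear categories. It is not homologically trivial.
\end{proposition}

\begin{proof}
By the facts above, this is a local ring stack, and the same formula describes the transmutation of every smooth affine scheme. Its maximal ideal is the spectrum of $k[[t]]\otimes_{k[t]}E(k[t])$.

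Since $E(k[t])$ is self-dual up to a shift, the free $E(k[t])$-module functor has a shift of the forgetful functor as a linear left adjoint. So $f_\natural$ exists and is a shift of $f_!$ on underlying modules. Hence $\theta$ is a shift of $k$, and the ring stack is smooth. The homology of $\bP^1$ is dual to $\Gamma(\bP^1,E)$, so it is Tate.

Put $C=k[c_2,\dotsc,c_n]$. Then $\fm\times R^{n-1}$ is given by the modules over $C[[x]]\otimes_{C[x]}E(C[x])$ in $D(C_\blacksquare)$. The substitution $x\mapsto x+c_2x^2+\dotsb+c_nx^n$ is an automorphism of $C[[x]]$ and is \'etale near $x=0$. By \'etale base change, it induces an automorphism of this algebra. So the ring stack is henselian.

Since $\fm\neq *$, the last claim follows from Remark~\ref{r:aoki}.
\end{proof}

\begin{remark}
With $E(B)=B$, the same proof gives every axiom except the Tate condition, which fails because the reduced coherent cohomology of $\bP^1$ vanishes. So that condition cannot be dropped from Theorem~\ref{A}.
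\end{remark}

\begin{thebibliography}{99}

\bibitem{AHI} T.~Annala, M.~Hoyois, and R.~Iwasa, \emph{Algebraic cobordism and a Conner--Floyd isomorphism for algebraic K-theory}, J. Amer. Math. Soc. \textbf{38} (2025).

\bibitem{Atiyah} T.~Annala, M.~Hoyois, and R.~Iwasa, \emph{Atiyah duality for motivic spectra}, arXiv:2403.01561.

\bibitem{AI} T.~Annala and R.~Iwasa, \emph{Motivic spectra and universality of K-theory}, arXiv:2204.03434.

\bibitem{Aoki} K.~Aoki, \emph{Berkovich $2$-motives and normed ring stacks}, arXiv:2603.01877.

\bibitem{AokiPr} K.~Aoki, \emph{Higher presentable categories and limits}, preprint, 2025.

\bibitem{AHW} A.~Asok, M.~Hoyois, and M.~Wendt, \emph{Affine representability results in $\mathbb A^1$-homotopy theory, I: Vector bundles}, Duke Math. J. \textbf{166} (2017).

\bibitem{Bhatt} B.~Bhatt, \emph{Prismatic $F$-gauges}, lecture notes, 2022.

\bibitem{CLL} B.~Cnossen, T.~Lenz, and S.~Linskens, \emph{Universality of span $2$-categories and the construction of $6$-functor formalisms}, preprint, 2025.

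\bibitem{DG} B.~Drew and M.~Gallauer, \emph{The universal six-functor formalism}, Ann. K-Theory \textbf{7} (2022).

\bibitem{Drinfeld} V.~Drinfeld, \emph{Prismatization}, Selecta Math. (N.S.) \textbf{30} (2024).

\bibitem{EHKSY} E.~Elmanto, M.~Hoyois, A.~A. Khan, V.~Sosnilo, and M.~Yakerson, \emph{Modules over algebraic cobordism}, Forum Math. Pi \textbf{8} (2020).

\bibitem{Kipp} N.~Kipp, \emph{A six-functor formalism for syntomic cohomology}, arXiv:2608.15744.

\bibitem{HA} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem{Magen} R.~Magen, \emph{Universal properties and constructions of pullback formalisms in terms of invariance and stability}, arXiv:2510.17702.

\bibitem{MV} F.~Morel and V.~Voevodsky, \emph{$\mathbb A^1$-homotopy theory of schemes}, Publ. Math. IH\'ES \textbf{90} (1999).

\bibitem{Gestalten} P.~Scholze, \emph{Geometry and higher category theory}, lecture notes on joint work with G.~Stefanich, 2025/26.

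\bibitem{Condensed} P.~Scholze, \emph{Lectures on condensed mathematics}, lecture notes on joint work with D.~Clausen, 2019.

\bibitem{Six} P.~Scholze, \emph{Six-functor formalisms}, arXiv:2510.26269.

\bibitem{Simpson} C.~Simpson, \emph{Homotopy over the complex numbers and generalized de Rham cohomology}, in: Moduli of vector bundles, Dekker, 1996.

\bibitem{SP} The Stacks Project Authors, \emph{The Stacks project}.

\bibitem{Stefanich} G.~Stefanich, \emph{Presentable $(\infty,n)$-categories}, arXiv:2011.03035.

\bibitem{Zavyalov} B.~Zavyalov, \emph{Poincar\'e duality in abstract $6$-functor formalisms}, arXiv:2301.03821.

\bibitem{Zhang} R.~Zhang, \emph{Grothendieck's six-functor formalism for non-$\mathbb A^1$-invariant motivic theory}, arXiv:2612.38029.

\end{thebibliography}

\end{document}
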